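\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Avg}{\operatorname{Avg}}

\begin{document}

\title{Riemann sums have no critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be any infinite set of positive integers. We prove that if the Riemann sums of orders $n\in\Lambda$ converge almost everywhere for every bounded function on the circle, then they do so for every function in $L^p$ with $p>1$. Hence the range of exponents for which convergence holds is one of the three sets
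\[
\emptyset,\quad (1,\infty],\quad [1,\infty].
\]
The same holds for dyadic bases in the infinite-dimensional torus that are determined by a set of shapes, but not for Riemann sums on $\TT^2$. The main ingredient is a covering theorem for rectangles in product spaces, with constants independent of the number of factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statements of the results}
The Riemann sums of a function $f$ on $\TT=\mathbb{R}/\ZZ$ are
\[
R_nf(x)\coloneqq\frac1n\sum_{a=0}^{n-1}f\Big(x+\frac an\Big).
\]
For integrable $f$ they tend to $\int f$ in norm, but their pointwise behavior depends on the arithmetic of the orders $n$. Jessen \cite{Je} proved that they converge almost everywhere for every $f\in L^1(\TT)$ if each order divides the next. Rudin \cite{Ru} proved that along the primes they can diverge almost everywhere for a bounded $f$.

In this article, we ask what can happen between these two extremes. For an infinite set $\Lambda\subseteq\NN$, let $\conv(\Lambda)$ consist of those $p\in[1,\infty]$ such that, for every $f\in L^p(\TT)$, we have $R_nf\to\int f$ almost everywhere as $n\to\infty$ in $\Lambda$. In the analogous problems for differentiation of integrals and for ergodic averages, the range of good exponents can begin at any $p_0\in(1,\infty)$. We show that this never happens for Riemann sums. Put
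\[
M_\Lambda f\coloneqq\sup_{n\in\Lambda}R_n|f|,\qquad
\Phi_C(t)\coloneqq t\exp\big(C(\log\log(t+e^e))^2\big).
\]

Our first main result is the following.

\begin{theorem}\label{T1}
For every infinite $\Lambda\subseteq\NN$, the set $\conv(\Lambda)$ equals $\emptyset$, $(1,\infty]$, or $[1,\infty]$, and all three cases occur. More precisely, if $\infty\in\conv(\Lambda)$, then there is $C=C(\Lambda)$ such that
\begin{equation}\label{weak}
|\{M_\Lambda f>\lambda\}|\le C\int_{\{|f|>\lambda/4\}}\Phi_C(|f|/\lambda)
\end{equation}
for all $f$ and $\lambda>0$, and $R_nf\to\int f$ almost everywhere along $\Lambda$ whenever $\Phi_C(|f|)\in L^1(\TT)$.
\end{theorem}

We make three comments on Theorem~\ref{T1}.
\begin{enumerate}
\item Nothing is assumed about the structure of $\Lambda$. The earlier $L^p$ theorems known to us concern sets built from finitely many divisibility chains, or particular examples.
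\item Our question is the analogue of one studied by Fraccaroli, Kosz, and Roncal \cite{FKR}. They obtain every critical exponent for bases of rectangles in $\TT^\omega$ from \emph{$(\varepsilon,d)$-configurations}: $d$ rectangles stick out of a common core along $d$ different coordinates, each overlapping it in proportion $\varepsilon$. The exponent is governed by $\varepsilon d^{1/p}$. These configurations resemble the obstruction in Lemma~\ref{L4}. For Riemann sums the proportion cannot be tuned: once $d$ such directions are available, so is a configuration with $\varepsilon\ge1/3$. Convergence for bounded functions therefore bounds $d$. The main work is to prove that no other arrangement of rectangles can create a critical exponent.
\item We do not decide whether a bound on $d$ alone implies convergence, that is, whether the converse of Rudin's theorem holds. Theorem~\ref{T1} reduces that question to bounded functions. Nor do we claim that $\Phi_C$ is optimal.
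\end{enumerate}

The proof also shows that the bases of \cite{FKR} have no counterparts defined by shapes alone. A dyadic rectangle in $\TT^\omega$ is a product of dyadic intervals, all but finitely many equal to $\TT$. Its \emph{shape} is the sequence of its side lengths.

\begin{corollary}\label{C1}
Let $\mathcal B$ be the uncentered basis in $\TT^\omega$ formed by all dyadic rectangles with shapes in a given set, which contains shapes of arbitrarily small diameter. If $\mathcal B$ differentiates $L^\infty(\TT^\omega)$, then it differentiates $L^p(\TT^\omega)$ for every $p>1$.
\end{corollary}

In contrast, Theorem~\ref{T1} does not extend to the two-dimensional torus.

\begin{proposition}\label{P0}
There is a sequence of finite subgroups $G$ of $\TT^2$ such that the averages of $f$ over $x+G$ converge to $\int f$ almost everywhere for every $f\in L^p(\TT^2)$ if and only if $p\ge2$.
\end{proposition}

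Our second main result is the covering theorem behind Theorem~\ref{T1} (see Subsection~\ref{S1.3} for the definitions).

\begin{theorem}\label{T2}
For every $d\in\NN$ there are $\varepsilon_d\in(0,1)$, $A\ge1$, and $j_0\ge3$ with the following property. Let $\SSS$ be an $\varepsilon_d$-sparse family of rectangles in a finite product space whose supports form a family of breadth at most $d$. Then $Z\coloneqq\sum_{S\in\SSS}\ind S$ satisfies
\[
\int Z^{m+1}\le e^{Aj^2m}\int Z\qquad\text{for all } m=2^j,\ j\ge j_0.
\]
\end{theorem}

\subsection{Historical background and related results}
Rudin \cite{Ru} showed that $\conv(\Lambda)=\emptyset$ if $\Lambda$ has arbitrarily large finite subsets in which no element divides the least common multiple of the others. In the positive direction, say that $\Lambda$ has \emph{dimension} at most $d$ if each of its elements is a least common multiple of $d$ integers, one from each of $d$ fixed divisibility chains. Dubins and Pitman \cite{DP} proved that convergence then holds for all $f\in L(\log L)^{d-1}$. After work of Baker \cite{Ba} and of Bugeaud and Weber \cite{BW}, Karagulyan \cite[Theorem~1]{Ka} proved that this class is optimal for the products of powers of $d$ fixed primes. In particular, convergence along $\{2^a3^b\}$ fails for some $f\in L^1(\TT)$.

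The work closest to ours is \cite{Ka}. There, Riemann sums are identified with averages over rectangles in $\TT^\omega$, and convergence for all $p>1$ is proved for one explicit set of infinite dimension. For such sets one can no longer iterate Jessen's maximal inequality. We refer to \cite{RW} for a survey.

Critical exponents were constructed by Hayes \cite{Ha} and in \cite{FKR} for differentiation bases, and by Bellow \cite{Be} and Reinhold-Larsson \cite{Re} for ergodic averages. Hagelstein and Stokolos \cite{HS} showed that a homothecy invariant density basis of convex sets differentiates $L^p$ for all sufficiently large $p$.

Several of our tools are borrowed. The selection of rectangles in Section~\ref{S4} is that of C\'ordoba and Fefferman \cite{CF}, and the random translations in Section~\ref{S5} are those of Stein \cite{St}. In Section~\ref{S2}, the counting arguments follow Sauer \cite{Sa} and Clarkson and Shor \cite{CS}, Lemma~\ref{L2} is a weak form of Haussler's packing theorem \cite{Hau}, and polynomial extrapolation of unions is in the spirit of Linial and Nisan \cite{LN}. The process $a$ in Section~\ref{S3} is F\"ollmer's drift \cite{Fo}.

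\subsection{Notation and basic definitions}\label{S1.3}
A \emph{finite product space} is $\Omega=\prod_{i\in I}\Omega_i$, where $I$ and all $\Omega_i$ are finite and $\#\Omega_i\ge2$. It carries the uniform probability measure $|\cdot|$. A \emph{rectangle} with \emph{support} $B\subseteq I$ is a set $S=\{y: y_i=a_i\text{ for } i\in B\}$, and we write $B(S)\coloneqq B$. The average of $f$ over $S$ is $\Avg_Sf$. A family $\SSS$ of rectangles is \emph{$\varepsilon$-sparse} if
\[
\Big|S\cap\bigcup_{S'\in\SSS\setminus\{S\}}S'\Big|\le\varepsilon|S|\qquad\text{for every } S\in\SSS.
\]

A family $\LL$ of subsets of $I$ has \emph{breadth at most $d$} if there are no $B_1,\dots,B_{d+1}\in\LL$ and $i_1,\dots,i_{d+1}\in I$ such that
\begin{equation}\label{conf}
i_u\in B_v\iff u\neq v.
\end{equation}

We write $H(\mu\mid\mu')$ for relative entropy. We use its convexity, its chain rule, and the inequality
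\begin{equation}\label{DV}
\EE_\mu G\le H(\mu\mid\mu')+\log\EE_{\mu'}e^{G}.
\end{equation}

\subsection{Structure of the article}
In Section~\ref{S2}, we construct a signed partition of unity adapted to a family of bounded breadth (see Proposition~\ref{P1}).

In Section~\ref{S3}, we combine it with an entropy argument to prove Theorem~\ref{T2}.

In Section~\ref{S4}, we deduce a maximal inequality in finite product spaces (see Proposition~\ref{P2}).

In Section~\ref{S5}, we prove Theorem~\ref{T1}, Corollary~\ref{C1}, and Proposition~\ref{P0}.

\section{Families of bounded breadth}\label{S2}

Throughout this section, $\LL$ has breadth at most $d$. We begin with three combinatorial facts.

\begin{lemma}\label{L1}
The following statements hold.
\begin{enumerate}
\item[(a)] In a list $B_1,\dots,B_r\in\LL$, call an index $u$ \emph{$t$-exposed} if some $i\notin B_u$ lies in all but at most $t$ of the sets $B_v$, $v\neq u$. At most $(2t+1)d$ indices are $t$-exposed.
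\item[(b)] Every $X\subseteq I$ has a subset $X^\circ$ with at most $d$ elements such that each $B\in\LL$ containing $X^\circ$ contains $X$.
\item[(c)] If $\#X=r$, then there are at most $(r+1)^d$ traces $B\cap X$ with $B\in\LL$. A list $B_1,\dots,B_r\in\LL$ has at most $(r+1)^d$ patterns $\{u:i\in B_u\}$ with $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix a witness $i_u$ for each $t$-exposed $u$. Join two such indices $u\ne v$ if $i_u\notin B_v$ or $i_v\notin B_u$. Any $N$ vertices span at most $tN$ edges, so this graph can be properly colored with $2t+1$ colors. Each color class satisfies \eqref{conf}, and so has at most $d$ elements.

For (b), let $X^\circ$ be a minimal subset with the stated implication. For each $i\in X^\circ$, some $B\in\LL$ contains $X^\circ\setminus\{i\}$ but not $i$. This gives \eqref{conf}, so $\#X^\circ\le d$.

For (c), a trace $T$ is determined by $T^\circ$, since two traces with the same $T^\circ$ contain each other. This proves the first bound. By the symmetry of \eqref{conf}, the patterns form a family of subsets of $\{1,\dots,r\}$ of breadth at most $d$, so the second bound follows from the first.
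\end{proof}

From now on, $\nu$ is a probability measure on rectangles with supports in $\LL$. Given a partition of these rectangles into classes, an \emph{$r$-cluster} is obtained by drawing a class with its $\nu$-probability, and then drawing $r$ independent rectangles from $\nu$ conditioned on that class. Each member of a cluster has law $\nu$. The support of the first member is called the \emph{leader}.

\begin{lemma}\label{L2}
For every $\eta\in(0,1)$ there is a partition into at most $(1+d^2\eta^{-2})^d$ classes such that a $2$-cluster $(S,S')$ satisfies
\[
\PP\big(i\in B(S')\setminus B(S)\big)\le\eta\qquad\text{for every } i\in I.
\]
\end{lemma}

\begin{proof}
Partition the rectangles according to the trace $B(S)\cap X$, starting with $X=\emptyset$. Suppose that the inequality fails for some $i$, and let $\theta$ be the conditional probability of $i\in B(S)$ given the class. Then $\EE\,\theta(1-\theta)>\eta$. Adding $i$ to $X$ increases the Shannon entropy of the partition by at least $\EE(-\theta\log\theta)\ge\EE\,\theta(1-\theta)$. After $r$ such steps, Lemma~\ref{L1}(c) gives $r\eta\le d\log(r+1)\le d\sqrt r$. Hence the process stops with $r\le d^2\eta^{-2}$, and Lemma~\ref{L1}(c) bounds the number of classes.
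\end{proof}

An $r$-cluster for this partition will be called an \emph{$(\eta,r)$-cluster}.

\begin{lemma}\label{L3}
Take $s$ independent $(\eta,r)$-clusters, with leaders $B_u$ and unions of supports $W_u$. With probability at least $1-d(d+1)(sr)^{d+1}\eta$, every $i\in I$ lies in at most $d$ of the sets $W_u\setminus B_u$.
\end{lemma}

\begin{proof}
Fix $d+1$ of the clusters, labeled $1,\dots,d+1$, and fix a member of each, with support $B_u'$. There are at most $(sr)^{d+1}$ such choices. Suppose that $\bigcap_u(B_u'\setminus B_u)\ne\emptyset$, and put $X_u\coloneqq\bigcap_{v\neq u}(B'_v\setminus B_v)$. By Lemma~\ref{L1}(a) with $t=0$, there is $u$ with $X_u\subseteq B_u'$. Since $X_u\not\subseteq B_u$, some element of $X_u^\circ$ lies in $B_u'\setminus B_u$. But $X_u^\circ$ has at most $d$ elements and is independent of the $u$-th cluster. For each $u$, this event therefore has probability at most $d\eta$.
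\end{proof}

For a tuple $T$ of rectangles, let $V(T)$ be the union of their supports. The next result writes the constant $1$ as a combination of the functions $\ind{I\setminus V(T)}$, in which almost all of the weight is carried by tuples of one prescribed length.

\begin{proposition}\label{P1}
There is $C_0=C_0(d)$ such that for every integer $h\ge4d$ there are $C_h$ and $m_h$, depending only on $d$ and $h$, with the following property. Let $m\ge m_h$. There are finitely many coefficients $c_\alpha\in\mathbb R$ and lengths $l_\alpha\in[m,2dhm]$ with
\begin{equation}\label{coef}
\sum_{l_\alpha=m}|c_\alpha|\le C_0,\qquad\sum_{l_\alpha>m}|c_\alpha|\le\frac{C_0}h,
\end{equation}
and for every $\nu$ there are jointly defined random tuples $T_\alpha$ of lengths $l_\alpha$, such that:
\begin{enumerate}
\item[(a)] the law of $T_\alpha$ has relative entropy at most $C_hl_\alpha\log m$ with respect to $\nu^{\otimes l_\alpha}$;
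\item[(b)] if $S_0$ has law $\nu$ and is independent of the tuples, then with probability at least $9/10$,
\begin{equation}\label{unity}
\sum_\alpha c_\alpha\ind{I\setminus V(T_\alpha)}=1\quad\text{on } I\setminus B(S_0).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k\coloneqq2d$ and $s\coloneqq100d(2d+1)$. Choose $b\in\NN$ so large that
\begin{equation}\label{b}
2^s(kh)^{d+1}(b+d+2)^d\binom{b+d+1}{d+1}^{-1}\le\frac1{100}.
\end{equation}
Put $m_h\coloneqq sb+1$, and define $\eta_1,\eta_2$ by
\[
d(d+1)(sb)^{d+1}\eta_1=2^sd(d+1)(khm)^{d+1}\eta_2=\frac1{100}.
\]

First, we obtain an identity with short tuples. Take $s$ independent $(\eta_1,b)$-clusters, with classes $\mathcal C_u$, leaders $B_u$, and unions of supports $V_u$. By Lemma~\ref{L3}, outside an event of probability $1/100$, every element of $\bigcap_uV_u$ lies in all but at most $d$ leaders. The list $B(S_0),B_1,\dots,B_s$ is exchangeable. By Lemma~\ref{L1}(a), its first index is $d$-exposed with probability at most $1/100$. Outside these two events we have $\bigcap_uV_u\subseteq B(S_0)$. Writing $V_J\coloneqq\bigcup_{u\in J}V_u$ and expanding $\prod_u(1-\ind{I\setminus V_u})$, we get
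\begin{equation}\label{IE}
\sum_{\emptyset\neq J\subseteq\{1,\dots,s\}}(-1)^{\#J+1}\ind{I\setminus V_J}=1\quad\text{on } I\setminus B(S_0).
\end{equation}

Next, we lengthen the tuples. Fix $J$, and put $u\coloneqq\min J$ and $r\coloneqq m-b\,\#J$. Conditionally on the first $s$ clusters, take $kh$ independent $(\eta_2,r)$-clusters for the measure $\nu(\,\cdot\mid\mathcal C_u)$, with unions of supports $W_1,\dots,W_{kh}$. Given $\mathcal C_u$, their leaders and the $b$ supports forming $V_u$ are independent and identically distributed.

Fix $d+1$ of the new leaders. If they share an element outside $V_u$, then they form a pattern of the list consisting of them and those $b$ supports. By exchangeability and Lemma~\ref{L1}(c), this has probability at most $(b+d+2)^d\binom{b+d+1}{d+1}^{-1}$. Hence, by \eqref{b} and Lemma~\ref{L3}, the following holds for all $J$ outside an event of probability $2/100$: every $i\notin V_J$ lies in at most $k=2d$ of the sets $W_1,\dots,W_{kh}$.

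Suppose that $i\notin V_J$ lies in exactly $n\le k$ of these sets. For $P\subseteq\{1,\dots,kh\}$, put $W_P\coloneqq\bigcup_{v\in P}W_v$. Among all $P$ with $t$ elements, the proportion for which $i\notin W_P$ is
\[
\pi_n(t)=\prod_{a=0}^{n-1}\frac{kh-t-a}{kh-a}.
\]
This is a polynomial in $t$ of degree at most $k$, and $\pi_n(0)=1$. Lagrange interpolation at the nodes $t\in\{1,h,2h,\dots,kh\}$ gives $1=\sum_t\gamma_t\pi_n(t)$, where
\[
\gamma_1=\prod_{v=1}^k\frac{vh}{vh-1}\le2,\qquad|\gamma_{vh}|=\frac1{vh-1}\binom kv\le\frac2h\binom kv.
\]
Consequently, on all of $I$,
\begin{equation}\label{pad}
\ind{I\setminus V_J}=\sum_t\gamma_t\binom{kh}t^{-1}\sum_{\#P=t}\ind{I\setminus(V_J\cup W_P)}.
\end{equation}

For $\alpha=(J,P)$, let $T_\alpha$ list the members of the clusters that form $V_J\cup W_P$. Its length is $b\,\#J+r\,\#P$. This equals $m$ if $\#P=1$, and lies in $(m,khm]$ otherwise. Substituting \eqref{pad} into \eqref{IE} gives (b), and \eqref{coef} holds with $C_0\coloneqq2^{s+k+1}$.

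Finally, given all the classes that were drawn, the entries of $T_\alpha$ are independent, and each has law $\nu$ conditioned on some set $\mathcal C$. By convexity, the relative entropy in (a) is at most the sum of $\EE\log(1/\nu(\mathcal C))$ over the entries. Each term is at most the entropy of the first partition plus the mean entropy of the second. By Lemma~\ref{L2}, it is at most
\[
d\log(1+d^2\eta_1^{-2})+d\log(1+d^2\eta_2^{-2})\le C_h\log m.\qedhere
\]
\end{proof}

\section{Sparse families}\label{S3}

The idea of the proof of Theorem~\ref{T2} is as follows. We take an extremal family and weight the points by $Z^{m+1}$. Given one rectangle through a typical point, the large value of $Z$ is a rare event. We record its rarity as a sum of martingale increments $\xi_i$, one for each coordinate. Given $m$ more rectangles, the coordinates outside their supports are exactly uniform, so the increments there nearly cancel. Proposition~\ref{P1} shows that these two facts are incompatible.

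\begin{proof}[Proof of Theorem~\ref{T2}]
We choose the constants in the following order. With $g\coloneqq\lceil\log_2(2dh)\rceil$, take $h\ge4d$ so large that $4C_0g\sqrt{d/h}<1/8$. Take $j_0\ge3$ with $2^{j_0}\ge m_h$. Take $A\ge\max\{100,C_h+1\}$ so large that $C_0\sqrt{2(C_h+1)/A}<1/8$. Finally, put
\[
\varepsilon_d\coloneqq\tfrac1{100}\exp(-Aj_02^{j_0}).
\]

Fix $\Omega$ with $I=\{1,\dots,n\}$, and a family $\LL$ of breadth at most $d$. For $l\in\NN$, let $N_l$ be the maximum of $(\int Z^{l+1}/\int Z)^{1/l}$ over all nonempty $\varepsilon_d$-sparse families with supports in $\LL$. Then $N_l$ is nondecreasing in $l$. Also $N_l\le\#\LL$, because distinct rectangles with the same support are disjoint.

Suppose that $\log N_{2^j}-Aj^2>0$ for some $j\ge j_0$, and choose $j\geq j_0$ for which this quantity is largest. Put
\[
m\coloneqq2^j,\qquad D\coloneqq Ajm,
\]
and let $\SSS$ be a family attaining $N_m$, with overlap function $Z$.

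\smallskip
\emph{Step 1: the probability space.} Let $X$ be a Brownian motion on $[0,n]$. Realize each $y_i$ as a function of $X_i-X_{i-1}$, so that $y$ is uniform in $\Omega$. Let $\QQ$ give $X$ the density $Z(y)^{m+1}/\int Z^{m+1}$ with respect to Wiener measure. Let $\nu_y$ be the uniform measure on the members of $\SSS$ containing $y$. Given $X$, draw $S_0$ from $\nu_y$, and independently draw the tuples $T_\alpha$ of Proposition~\ref{P1} for $\nu_y$. We also write $\QQ$ for the resulting joint law.

Given $S_0$, the point $y$ has density
\[
f\coloneqq Z^m/\Avg_{S_0}Z^m
\]
with respect to the uniform measure on $S_0$. We will use that
\begin{equation}\label{neg}
\EE_\QQ Z^{-m}=N_m^{-m},\qquad\text{and hence}\qquad\EE_\QQ\log Z\ge\log N_m.
\end{equation}

\smallskip
\emph{Step 2: the density $f$ is typically large.} We claim that
\begin{equation}\label{rare}
\QQ(f<e^D)\le\tfrac2{100}.
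\end{equation}
Suppose first that $j=j_0$. Then $\QQ(Z=1)\le N_m^{-m}\le1/100$ by \eqref{neg}. By sparseness, $\QQ(Z\ge2,\ f<e^D)\le\varepsilon_de^D=1/100$.

Now suppose that $j>j_0$. Let $\SSS'$ consist of those $S\in\SSS$ with $\Avg_SZ^m>(10^4N_m)^m$, and let $Z'$ be its overlap function. Since $\sum_{S\in\SSS}|S|\Avg_SZ^m=N_m^m\int Z$, we have $\int Z'\le10^{-4m}\int Z$. The family $\SSS'$ is also $\varepsilon_d$-sparse, so
\[
\int (Z')^{m+1}\le N_m^m\int Z'\le10^{-4m}\int Z^{m+1}.
\]
By H\"older's inequality,
\[
\QQ(S_0\in\SSS')=\frac{\int Z'Z^m}{\int Z^{m+1}}\le10^{-4m/(m+1)}\le\frac1{100}.
\]
If $S_0\notin\SSS'$ and $f<e^D$, then $Z<\lambda\coloneqq10^4e^{Aj}N_m$. The choice of $j$ gives $N_{m/2}/N_m\le e^{-A(2j-1)}$. Therefore
\[
\QQ(Z<\lambda)\le\lambda^{m/2}\,\EE_\QQ Z^{-m/2}\le\Big(\frac{\lambda N_{m/2}}{N_m^2}\Big)^{m/2}\le\big(10^4e^{-A(j-1)}\big)^{m/2}\le\frac1{100}.
\]
This proves \eqref{rare}.

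\smallskip
\emph{Step 3: the increments $\xi_i$.} Fix $S_0$, and call the time interval $(i-1,i]$ \emph{free} if $i\notin B(S_0)$. Regard $f$ as a function of $(y_i)_{i\notin B(S_0)}$. It is strictly positive, takes finitely many values, and has mean $1$. By the It\^o representation theorem \cite[Chapter~V]{RY},
\[
f=\exp\Big(\int_0^na\,dX-\frac12\int_0^na^2\,dt\Big).
\]
Here $a$ vanishes outside the free intervals, and is predictable for the filtration generated by the increments of $X$ within them. Let $\tau$ be the first time at which $\int_0^\tau a^2\,dt=D$, with $\tau=n$ if there is none. Put
\[
\xi_i\coloneqq\int_{i-1}^ia\,\ind{\{t\le\tau\}}\,dX.
\]
Thus $\xi_i=0$ for $i\in B(S_0)$.

Under $\QQ$, given $S_0$, the increments within the free intervals have density $f$ with respect to Wiener measure. By Girsanov's theorem \cite[Chapter~VIII]{RY},
\[
\sum_i\xi_i=\int_0^\tau a^2\,dt+Y,\qquad\EE_\QQ Y^2\le D.
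\]
If $\int_0^\tau a^2\,dt<D$, then $\tau=n$ and $\log f\le D/2+Y$. Hence, on the event where $f\ge e^D$ and $|Y|<D/2$, we have $\int_0^\tau a^2\,dt=D$. By \eqref{rare} and Chebyshev's inequality,
\begin{equation}\label{big}
\QQ\Big(\sum_i\xi_i\ge\frac D2\Big)\ge1-\frac2{100}-\frac4D\ge\frac9{10}.
\end{equation}

\smallskip
\emph{Step 4: cancellation outside long tuples.} For a tuple $T$, put $F(T)\coloneqq\sum_{i\notin V(T)}\xi_i$. Fix $\alpha$ and write $l=l_\alpha$. We compare $\QQ$ with the following law $\PP_l$ of $(X,S_0,T)$. The path $X$ has density $Z^{l+1}/\int Z^{l+1}$, and, given $X$, the rectangle $S_0$ and the $l$ entries of $T$ are independent with law $\nu_y$.

Under $\PP_l$, given $(S_0,T)$, the path $X$ is a Brownian motion conditioned on the event that $y$ lies in all of these rectangles. This event involves only the intervals $(i-1,i]$ with $i\in B(S_0)\cup V(T)$. Condition on the increments within those intervals. Then $F(T)$ is a stochastic integral with respect to the remaining, independent Brownian increments, and its quadratic variation is at most $D$. Therefore
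\[
\EE_{\PP_l}e^{\beta|F(T)|}\le2e^{\beta^2D/2}\qquad\text{for all }\beta>0.
\]

Let $K_\alpha$ be the relative entropy of the $\QQ$-law of $(X,S_0,T_\alpha)$ with respect to $\PP_l$. Applying \eqref{DV} and optimizing in $\beta$, we obtain
\begin{equation}\label{F}
\EE_\QQ|F(T_\alpha)|\le\sqrt{2D(K_\alpha+\log2)}.
\end{equation}
The chain rule, Proposition~\ref{P1}(a), and \eqref{neg} give
\[
K_\alpha\le\EE_\QQ\log\frac{Z^{m-l}\int Z^{l+1}}{\int Z^{m+1}}+C_hl\log m\le l\log\frac{N_l}{N_m}+C_hlj,
\]
where we used $l\ge m$.

If $l=m$, then $K_\alpha+\log2\le(C_h+1)D/A$. If $m<l\le2dhm$, then $l\le2^{j+g}$, and the choice of $j$ gives
\[
\log(N_l/N_m)\le A\big((j+g)^2-j^2\big)\le3Ajg^2.
\]
Since $A\ge C_h+1$, in this case $K_\alpha+\log2\le8dhg^2D$. Thus \eqref{F} yields
\begin{equation}\label{small}
\EE_\QQ|F(T_\alpha)|\le
\begin{cases}
D\sqrt{2(C_h+1)/A}&\text{if } l_\alpha=m,\\
4gD\sqrt{dh}&\text{if } l_\alpha>m.
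\end{cases}
\end{equation}

\smallskip
\emph{Step 5: conclusion.} By \eqref{unity} and \eqref{big}, with $\QQ$-probability at least $1/2$ we have
\[
\frac D2\le\sum_i\xi_i=\sum_\alpha c_\alpha F(T_\alpha).
\]
Taking expectations of absolute values, and using \eqref{coef} and \eqref{small}, we get
\[
\frac14\le C_0\sqrt{2(C_h+1)/A}+4C_0g\sqrt{d/h}<\frac14.
\]
This contradiction shows that $N_{2^j}\le e^{Aj^2}$ for all $j\ge j_0$.
\end{proof}

\section{Maximal operators}\label{S4}

Let $\LL$ be a nonempty family of subsets of $I$. Define $M_\LL f(y)$ as the maximum of $\Avg_S|f|$ over the rectangles $S\ni y$ with support in $\LL$. For $\alpha\in(0,1)$, let $\phi_\LL(\alpha)$ be the least constant such that
\[
|\{M_\LL\ind E>\alpha\}|\le\phi_\LL(\alpha)|E|\qquad\text{for all } E\subseteq\Omega.
\]
The first lemma is Rudin's obstruction, written as a configuration in the manner of \cite{FKR}.

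\begin{lemma}\label{L4}
The family $\LL$ has breadth at most $\lfloor\phi_\LL(1/4)\rfloor$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_r\in\LL$ and $i_1,\dots,i_r$ satisfy \eqref{conf}. Choose $X_u\subseteq\Omega_{i_u}$ of relative size between $1/3$ and $1/2$, and put
\[
Q_0\coloneqq\{y:y_{i_v}\in X_v\text{ for all } v\},\qquad Q_u\coloneqq\{y:y_{i_v}\in X_v\text{ for all } v\ne u\}.
\]
The core $Q_0$ fills at least one third of each rectangle with support $B_u$ that meets $Q_u$. Hence $M_\LL\ind{Q_0}\ge1/3$ on $Q_u$. The sets $Q_u\setminus Q_0$ are disjoint and have measure at least $|Q_0|$, so $r\le\phi_\LL(1/4)$.
\end{proof}

\begin{proposition}\label{P2}
If $\LL$ has breadth at most $d$, then there is $C$, depending only on $d$, such that
\[
|\{M_\LL f>\lambda\}|\le4\phi_\LL(\varepsilon_d/4)\int_{\{|f|>\lambda/4\}}\Phi_C(|f|/\lambda)
\]
for all $f$ and $\lambda>0$.
\end{proposition}

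\begin{proof}
Assume that $f\ge0$ and $\lambda=1$, and put $\delta\coloneqq\varepsilon_d/4$. Go through the rectangles $S$ with support in $\LL$ and $\Avg_Sf>1$, in any order. Select $S$ if the previously selected rectangles cover at most $\delta|S|$ of it. Let $U$ be the union of the selected rectangles, and $Z_0$ their overlap function. Then $\{M_\LL f>1\}\subseteq\{M_\LL\ind U>\delta\}$, and
\[
\int_{\{Z_0\ge2\}}Z_0\le2\int(Z_0-1)_+\le2\delta\int Z_0.
\]
Discard each selected $S$ on which $Z_0\ge2$ holds in a proportion greater than $\varepsilon_d$. By the last display, the discarded rectangles have total measure at most $\frac12\int Z_0$. The remaining family is $\varepsilon_d$-sparse. If $Z$ is its overlap function and $\sigma\coloneqq\int Z$, then
\[
|\{M_\LL f>1\}|\le\phi_\LL(\delta)|U|\le2\phi_\LL(\delta)\sigma,\qquad\sigma\le\int fZ.
\]

Put $\psi(z)\coloneqq\sum_{j\ge j_0}2^{-j}(e^{-Aj^2}z)^{2^j}$. By Theorem~\ref{T2}, we have $\int Z\psi(Z)\le\sigma/4$. For $t>0$, let $j$ be the least integer with $j\ge j_0$ and $t\le2^{2^j}$, and put $L(t)\coloneqq4e^{Aj^2}$. If $z>L(t)$, then $\psi(z)\ge2^{-j}4^{2^j}\ge t$. Hence $tz\le tL(t)+z\psi(z)$ for all $z\ge0$. Using this where $f>1/4$, we obtain
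\[
\sigma\le\frac\sigma4+\int_{\{f>1/4\}}fL(f)+\frac\sigma4.
\]
Since $tL(t)\le\Phi_C(t)$ for a suitable $C=C(d)$, the result follows.
\end{proof}

\section{Proofs of Theorem~\ref{T1}, Corollary~\ref{C1}, and Proposition~\ref{P0}}\label{S5}

We first convert convergence for bounded functions into a uniform estimate.

\begin{lemma}\label{L5}
If $\infty\in\conv(\Lambda)$, then for every $\alpha\in(0,1)$ there is $\phi(\alpha)<\infty$ such that $|\{M_\Lambda\ind E>\alpha\}|\le\phi(\alpha)|E|$ for all measurable $E\subseteq\TT$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\alpha$. Since $|\{R_n\ind E>\alpha\}|\le|E|/\alpha$ for each $n$, it still fails after finitely many elements are removed from $\Lambda$. So for every $j\in\NN$ there is a set $E_j$ such that
\[
H_j\coloneqq\Big\{\sup_{n\in\Lambda,\,n>j}R_n\ind{E_j}>\alpha\Big\}\quad\text{satisfies}\quad|H_j|>2^{j+2}|E_j|/\alpha.
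\]
For each $j$, take $\lceil1/|H_j|\rceil$ translates of the pair $(E_j,H_j)$, all shifts being independent and uniform. Let $E$ be the union of all the translates of all $E_j$. Then $|E|\le\sum_j2|E_j|/|H_j|\le\alpha/2$. By the second Borel--Cantelli lemma and Fubini's theorem, for some choice of the shifts, almost every $x$ lies in a translate of $H_j$ for infinitely many $j$. Thus $\limsup_{n\in\Lambda}R_n\ind E\ge\alpha>|E|$ almost everywhere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assume that $\infty\in\conv(\Lambda)$. Fix a finite nonempty $\Lambda'\subseteq\Lambda$, and let $K>1$ be a common multiple of its elements. Write $x=t+a/K$ with $t\in[0,1/K)$ and $a\in\ZZ/K\ZZ$. For fixed $t$ and $n\in\Lambda'$, the operator $R_n$ averages over the residue classes of $a$ modulo $K/n$.

Let $I$ be the set of prime powers $q^b>1$ dividing $K$. If $q^e$ is the largest power of $q$ dividing $K$, expand $a\bmod q^e$ in base $q$, and let $y_{q^b}$ be the digit of $q^{e-b}$. By the Chinese remainder theorem, this identifies $\ZZ/K\ZZ$ with a finite product space indexed by $I$. The residue classes modulo $K/n$ become the rectangles with support
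\[
B_n\coloneqq\{q^b\in I:q^b\nmid n\}.
\]
So for each $t$, the operator $M_{\Lambda'}$ is $M_\LL$ with $\LL\coloneqq\{B_n:n\in\Lambda'\}$.

Applying Lemma~\ref{L5} to unions of intervals $[a/K,(a+1)/K)$, we get $\phi_\LL\le\phi$. By Lemma~\ref{L4}, the breadth of $\LL$ is at most $d\coloneqq\lfloor\phi(1/4)\rfloor$, which does not depend on $\Lambda'$. Apply Proposition~\ref{P2} for each $t$, integrate in $t$, and let $\Lambda'$ increase to $\Lambda$. This proves \eqref{weak}.

Suppose that $\Phi_C(|f|)$ is integrable, and put $f_r\coloneqq f\ind{\{|f|>r\}}$. Convergence holds for the bounded function $f-f_r$, so almost everywhere
\[
\limsup_{n\in\Lambda}\Big|R_nf-\int f\Big|\le M_\Lambda f_r+\int|f_r|.
\]
Since $\Phi_C$ is doubling, \eqref{weak} shows that the right-hand side tends to $0$ in measure as $r\to\infty$. This proves convergence for $f$, and in particular for every $f\in L^p(\TT)$ with $p>1$.

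If $\conv(\Lambda)$ is nonempty, then it contains $\infty$, and hence $(1,\infty]$. Finally, the ranges $\emptyset$, $(1,\infty]$, and $[1,\infty]$ are attained by the primes \cite{Ru}, by $\{2^a3^b\}$ \cite{DP,Ka}, and by $\{2^a\}$ \cite{Je}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
In terms of binary digits, a dyadic rectangle is obtained by fixing a finite set of digits, which depends only on its shape. Up to null sets, digitwise addition modulo $2$ preserves measure and $\mathcal B$. Let $M_r$ be the maximal operator over the members of $\mathcal B$ of diameter less than $r$.

Repeat the proof of Lemma~\ref{L5} with digitwise translations and $H_j\coloneqq\{M_{1/j}\ind{E_j}>\alpha\}$. It shows that for every $\alpha\in(0,1)$ there is $r>0$ with $|\{M_r\ind E>\alpha\}|\le C_\alpha|E|$ for all $E$. Otherwise, a set of measure at most $\alpha/2$ would have upper density at least $\alpha$ almost everywhere. Use this first with $\alpha=1/4$, which bounds the breadth by some $d$, and then with $\alpha=\varepsilon_d/4$ and a smaller $r$.

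Finitely many shapes involve only finitely many digits. Applying Proposition~\ref{P2} to the conditional expectation of $|f|$ given these digits, we see that $M_r$ is of weak type $(p,p)$ for every $p\in(1,\infty)$. The conclusion follows by truncating $f$, as above.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P0}]
Let $q_1<q_2<\cdots$ be the primes, and let $H_j\subseteq\TT^2$ be the group of points of order dividing $q_1\cdots q_j$, with $H_0=\{0\}$. Then $H_j/H_{j-1}\cong(\ZZ/q_j\ZZ)^2$. For $j=1,2,\dots$ in turn, list the $q_j+1$ groups $G$ lying strictly between $H_{j-1}$ and $H_j$. Write $P_G$ for averaging over cosets of $G$.

The operator $P_G-P_{H_j}$ is the projection onto the frequencies in $G^\perp\setminus H_j^\perp$. These sets are pairwise disjoint, because they lie in $H_{j-1}^\perp\setminus H_j^\perp$ and two distinct groups at level $j$ generate $H_j$. Hence
\[
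\sum_j\sum_G\|P_Gf-P_{H_j}f\|_2^2\le\|f\|_2^2.
\]
Also $P_{H_j}f\to\int f$ almost everywhere by the reverse martingale theorem. This proves convergence for $p\ge2$.

For $p<2$, put $E_j\coloneqq H_{j-1}+[0,(q_1\cdots q_j)^{-1})^2$ and $f_j\coloneqq q_j\ind{E_j}$. The $q_j^2$ translates of $E_j$ by $H_j/H_{j-1}$ tile $\TT^2$, and every element of $H_j$ lies in some group $G$ at level $j$. So for every $x$, some such $G$ satisfies $P_Gf_j(x)\ge1$. Since $\|f_j\|_p^p=q_j^{p-2}\to0$, the sum $f$ of a suitable subsequence of the $f_j$ has $\|f\|_p\le1/2$. Then $\limsup_GP_Gf\ge1>\int f$ everywhere.
\end{proof}

\end{document}
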